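# Exact flow transfer in heavy-flavor hadronization and a test for a small fireball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically the recombination and cluster-decay stages of the Local Color-Neutralization (LCN) model of heavy-flavor hadronization, for any fireball, transport coefficients and quark spectrum. We introduce weighted flow coefficients $V_n$ which are exactly conserved by isotropic decays. For these coefficients, in the absence of cuts on the cluster mass, hadronization amounts to the shift $p\to p+\xi u$ of the quark momentum, where $u$ is the fluid four-velocity and $\xi$ has a universal distribution. Cuts are included through an exact integral formula. We then prove that without transverse flow, for any non-negative quark anisotropy and a class of smooth cuts, $N_{\Lambda_c}V_n^{\Lambda_c}\le r\,N_DV_n^D$, where $r=0.41$ for the standard parameters. A flowing fireball can violate this bound. The evidence for heavy-flavor collectivity in pp collisions can thus be submitted to a test which needs no hydrodynamic or transport simulation.

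## 1 Introduction

Charm hadrons in pp collisions display a large baryon-to-meson ratio [1] and a non-zero elliptic flow [2]. Beraudo et al. [3, 4] reproduced both features qualitatively, by simulating charm transport in a small fireball followed by the LCN hadronization of Ref. [5]. They read this agreement as an indication that collectivity has a common origin in small and large systems. Recombination in pp collisions was also studied in Refs. [6, 7].

Such an agreement does not establish that the medium flows, since a heavy-quark anisotropy can also arise in the initial state [8, 9]. Comparing baryons with mesons should help, and a $\Lambda_c$–$D$ splitting of $v_2$ has now been reported in Pb–Pb collisions [10] and obtained with LCN [11]. However, as noted in Ref. [11], at equal $p_T$ the two species probe different quark momenta, so that transport and hadronization remain entangled. Calculations which include space-momentum correlations (SMC) are numerical [5, 11–13]. The analytic coalescence relations [14] neglect SMC and can fail when the latter are present [15].

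Here we derive a flow-transfer law which is exact at finite quark mass and with arbitrary SMC, Eq. (12), and an inequality which holds in the absence of transverse flow, Eq. (15). Our tool is the classical method of spherical means [16], applied in momentum space. Its use for decays generalizes the flat energy spectrum of a boosted two-body decay [17]. The covariance of decay chains was exploited numerically in Ref. [18], and rest-frame isotropic diffusion of the four-velocity goes back to Ref. [19]. To our knowledge the observables and relations below are new.

## 2 Local Color-Neutralization mechanism

A heavy quark of mass $M$ and momentum $p=Mv$ reaches the surface $T=155$ MeV in a cell of four-velocity $u$. We set $\gamma=u\cdot v$. The previous evolution only fixes the joint distribution of $p$, $u$ and the event-plane angles $\Psi_n$. We leave this distribution arbitrary and denote its average by $\langle\dots\rangle$.

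The quark picks up an antiquark or a diquark $a$, of mass $m_a$ and degeneracy $g_a$, with momentum distribution

$$d\mu_a(k)=\frac{k\cdot u}{Z_a}\,e^{-k\cdot u/T}\,\frac{d^3k}{k^0},\qquad Z_a=4\pi m_a^2T\,K_2(m_a/T). \tag{1}$$

The density of such partners is $n_a\propto g_aZ_a$. The pair forms a cluster of momentum $P=p+k$, with $s=P^2$. We write the probability of forming a light cluster as

$$w_a(\gamma)\,A_a(s)\,d\mu_a(k). \tag{2}$$

Light clusters decay isotropically, while the remaining quarks undergo string fragmentation. Two cases are of special interest.

- In the algorithm of Ref. [5], $A_a=1$ between the hadron threshold and a maximum cluster mass, and $A_a=0$ elsewhere. Clusters below threshold are resampled, which gives $w_a=n_a/\sum_b n_b\,\mu_b(s\text{ above threshold})$.
- In the *uncut model*, $A_a=1$ and $w_a=n_a/\sum_bn_b$. A cluster below threshold turns into the hadron keeping its four-velocity.

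Consider an observable $\psi(q)$ which obeys the wave equation in momentum space, $\Box_q\psi=0$, inside the forward cone. We assume that $\psi$ and its gradient grow at most polynomially. Let $k$ be time-like, with energy $E$ and modulus $|\mathbf k|$ in the rest frame of $u$. Averaging over its direction in that frame gives

$$\int\frac{d\Omega}{4\pi}\,\psi(p+k)=\frac1{2|\mathbf k|}\int_{E-|\mathbf k|}^{E+|\mathbf k|}d\xi\;\psi(p+\xi u), \tag{3}$$

for any $p$ in the closed forward cone. To see this, call $S(E,R)$ the left-hand side at $|\mathbf k|=R<E$. The function $U=RS$ obeys $\partial_E^2U=\partial_R^2U$, with $U=0$ and $\partial_RU=\psi(p+Eu)$ at $R=0$. D'Alembert's formula then gives Eq. (3).

We first apply Eq. (3) to the decay, taking $p=0$ and $u=P/\sqrt s$. Let the daughter have energy $E^*$ and momentum $q^*$ in the cluster frame. If $\psi$ is homogeneous of degree $\nu\ge0$, its decay average is

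$$c_\nu(s)\,\psi(P),\qquad c_\nu(s)=\frac{(E^*+q^*)^{\nu+1}-(E^*-q^*)^{\nu+1}}{2(\nu+1)\,q^*\,s^{\nu/2}}. \tag{4}$$

The factor $c_\nu$ can be absorbed into $A_a(s)$. Since $c_0=1$, **solutions of degree zero are conserved by every isotropic decay**, whatever the masses and the number of daughters.

We now apply Eq. (3) to the recombination. Let $B$ be a future time-like vector. In its rest frame $d^3k/k^0=|\mathbf k|\,dE\,d\Omega$, and the range of $\xi$ in Eq. (3) is equivalent to $E>E_\xi\equiv(\xi+m_a^2/\xi)/2$. Integrating over $E$ and setting $\xi=t\sqrt{B^2}$ we find

$$\int\frac{d^3k}{k^0}\,e^{-k\cdot B}\,\psi(p+k)=2\pi\int_0^\infty dt\;e^{-m_a^2/2t-tB^2/2}\,\psi(p+tB).$$

Acting with $-u\cdot\partial/\partial B$ supplies the factor $k\cdot u$ of Eq. (1). Since $s=M^2+m_a^2+2p\cdot k$, the choice $B=u/T+2\sigma p$ with $\sigma\ge0$ yields

$$\int d\mu_a\,e^{-\sigma s}\psi(P)=\frac{2\pi}{Z_a}e^{-\sigma(M^2+m_a^2)}\int_0^\infty dt\;t\,e^{-m_a^2/2t-tB^2/2}\,\big[(u\cdot B-u\cdot\partial)\psi\big](p+tB). \tag{5}$$

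This solves the light-cluster sector for any acceptance which is a superposition of exponentials. A bounded, piecewise continuous $A_a(s)$ is almost everywhere the bounded limit of its Bernstein polynomials in $e^{-\sigma s}$. By dominated convergence, the sharp cuts of Ref. [5] are therefore a limit of finite sums of Eq. (5).

In the uncut model we can integrate Eq. (3) directly over $E>E_\xi$, with the weight $Ee^{-E/T}$. The result is

$$\int d\mu_a\,\psi(p+k)=\int_0^\infty d\xi\,\rho_a(\xi)\,\psi(p+\xi u),\qquad \rho_a(\xi)=\frac{(T+E_\xi)\,e^{-E_\xi/T}}{2m_a^2K_2(m_a/T)}. \tag{6}$$

The thermal partner thus acts exactly as a particle of random mass $\xi$ at rest in the fluid. The probability density $\rho_a$ depends neither on $p$ nor on $u$. Since $\xi=E+|\mathbf k|\cos\theta$ with uniform $\cos\theta$, its first two moments are

$$\varepsilon_a\equiv\overline{\xi}=m_a\frac{K_1(m_a/T)}{K_2(m_a/T)}+3T,\qquad \overline{\xi^2}=m_a^2+4T(\varepsilon_a+T). \tag{7}$$

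| Partner | Hadron | $m_a$ (GeV) | $g_a$ | $n_a/n_l$ | $\varepsilon_a$ (GeV) | $\overline{\xi^2}$ (GeV²) |
|---|---|---|---|---|---|---|
| $l=u,d$ | $D^0,D^+$ | 0.330 | 4 | 1 | 0.652 | 0.609 |
| $s$ | $D_s^+$ | 0.500 | 2 | 0.252 | 0.800 | 0.842 |
| $(ud)_0$ | $\Lambda_c^+$ | 0.579 | 1 | 0.089 | 0.872 | 0.972 |
| $(ll)_1$ | $\Lambda_c^+$ | 0.771 | 9 | 0.322 | 1.052 | 1.343 |

*Table 1. Abundances and moments from Eqs. (1) and (7), with the masses and degeneracies of Ref. [5]. The abundance-weighted values for $\Lambda_c$ are $\varepsilon_\Lambda=1.01$ GeV and $\overline{\xi^2}=1.26$ GeV². In the following $D$ stands for $D^0+D^+$.*

We will repeatedly use a simple ordering property. If the ratio of two probability densities is increasing, they cross once, and every increasing function has a larger mean in the first. This applies to $\rho_a$, because

$$\frac{\partial\ln\rho_a}{\partial m_a^2}=\text{const}-\frac{1}{2T}\left[\xi+\frac{2T\xi^2}{\xi^2+m_a^2}\right]^{-1}$$

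increases with $\xi$. Hence the $\rho_a$-average of any increasing function of $\xi$ grows with $m_a$.

## 3 Results

**Spectra and yield ratios.** We begin with the momentum distributions. The functions $q^2+2q_T^2$ and $(q_x+iq_y)^n$ solve the wave equation. Equations (4) and (5) therefore give the mean $q_T^2$ and the $q_T^n$-weighted harmonics of the hadrons from light clusters. Setting $\psi=1$ gives the yields in closed form:

$$\int d\mu_a\,e^{-\sigma s}=e^{-\sigma(M^2+m_a^2)}\,\frac{u\cdot B}{T\,B^2}\,\frac{K_2(m_a\sqrt{B^2})}{K_2(m_a/T)},\qquad B^2=\frac1{T^2}+\frac{4\sigma M\gamma}{T}+4\sigma^2M^2. \tag{8}$$

The integrated yields depend on the fireball only through the distribution of $\gamma$, and in the uncut model they do not depend on it at all.

The role of radial flow follows from the rapidity along a direction $\mathbf e$, namely $\frac12\ln[(q^0+\mathbf q\cdot\mathbf e)/(q^0-\mathbf q\cdot\mathbf e)]$. This is a solution of degree zero. Evaluated on $p+\xi u$, it moves monotonically from the quark value to the fluid value as $\xi$ grows. In the uncut model, for every $p$ and $u$, the mean baryon rapidity is therefore closer to that of the fluid than the mean meson rapidity. This proves the cell-by-cell mechanism to which Refs. [3, 4] attribute the shift of the baryon-to-meson peak.

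**Decay-invariant flow coefficients.** For a particle of mass $m_h$ and azimuth $\phi$ we define

$$\mathcal H_n(q)=H_n\!\left(\frac{q_T}{m_h}\right)\cos n(\phi-\Psi_n),\qquad H_n(z)=\frac n2\int_0^1dx\,(1-x)^{\frac n2-1}\left[\frac{xz^2}{1+xz^2}\right]^{\frac n2}. \tag{9}$$

The weight increases from $H_n(0)=0$ to $H_n(\infty)=1$. For the elliptic flow it reads

$$H_2=1-\frac{m_h^2}{q_T^2}\ln\left(1+\frac{q_T^2}{m_h^2}\right). \tag{10}$$

With $m_h^2=q^2$, the function $\mathcal H_n$ has degree zero. In terms of $b=q_T^2/(m_h^2+q_T^2)$, the wave equation reduces to

$$4(1-b)\,(b\,\partial_b)^2H_n=n^2H_n.$$

Its regular solution is $b^{n/2}\,{}_2F_1(\frac n2,\frac n2;n+1;b)$, and Eq. (9) is the Euler integral of this function, up to normalization. Hence $\Box\mathcal H_n=0$.

The mean of $\mathcal H_n$ over a species of yield $N_h$ is

$$V_n^h=\frac1{N_h}\int dq_T\,\frac{dN_h}{dq_T}\,v_n^h(q_T)\,H_n\!\left(\frac{q_T}{m_h}\right). \tag{11}$$

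It can be built from the usual spectra and flow coefficients. We assume that $\Psi_n$ is determined from other particles. Yields are summed over rapidity, or taken per unit rapidity in a boost-invariant system.

By Eq. (4), $V_n$ is unchanged by the cluster decay, by the feed-down from unpolarized resonances and by the weak decay of unpolarized hadrons. Since $\mathcal H_n$ is bounded, the massless limit can be taken. The ordinary $p_T$-integrated $v_n$ of massless decay leptons therefore equals the $V_n$ of their parents.

In the uncut model Eq. (6) now gives the **flow-transfer law**

$$\boxed{\;V_n^a=\int_0^\infty d\xi\,\rho_a(\xi)\,F_n(\xi),\qquad F_n(\xi)=\big\langle\mathcal H_n(p+\xi u)\big\rangle .\;} \tag{12}$$

A single function $F_n$ describes all species. It interpolates between the flow of the quarks, $F_n(0)=V_n^Q$, and that of the fluid cells, $F_n(\infty)=V_n^{\rm fl}$. Hadron masses and branching ratios have disappeared, while SMC are fully retained. With cuts, the light-cluster contribution to $N_aV_n^a$, per heavy quark, is $\langle w_a\int d\mu_aA_a\mathcal H_n(P)\rangle$ and is given by Eq. (5).

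**Transport versus hadronization.** The same structure governs the propagation in the fireball. Consider the Itô Langevin equation of Ref. [4], with friction $\eta_D$ and momentum-broadening coefficients $\kappa_\parallel$ and $\kappa_\perp$.

In this paragraph $E$ and $p$ are the quark energy and momentum in the fluid frame. Let $f(\mathbf p)$ be $\mathcal H_n$ on the mass shell, and let a dot denote $u\cdot\partial$. Homogeneity expresses the longitudinal derivatives through dotted ones, and the wave equation does the same for the transverse Laplacian:

$$\partial_\parallel f=-\frac{M^2}{pE}\dot{\mathcal H}_n,\qquad \nabla_\perp^2f=-\frac{M^2}{p^2}\left(\ddot{\mathcal H}_n+\frac2E\dot{\mathcal H}_n\right),$$

$$\partial_\parallel^2f=\frac{M^4}{p^2E^2}\ddot{\mathcal H}_n+\frac{M^2}{E}\left(\frac2{p^2}+\frac1{E^2}\right)\dot{\mathcal H}_n .$$

The generator per unit proper time $\tau$ is $\gamma\,(-\eta_Dp\,\partial_\parallel+\frac12\kappa_\parallel\partial_\parallel^2+\frac12\kappa_\perp\nabla_\perp^2)$. Integrating it along the trajectory up to hadronization gives

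$$V_n^Q=V_n^{\rm init}+\left\langle\int d\tau\,\big(a_1\dot{\mathcal H}_n+a_2\ddot{\mathcal H}_n\big)\right\rangle, \tag{13}$$

$$a_1=M\left(\eta_D+\frac{\kappa_\parallel-\kappa_\perp}{p^2}+\frac{\kappa_\parallel}{2E^2}\right),\qquad a_2=\frac{M^2}{2p^2}\left(\frac{\kappa_\parallel}\gamma-\gamma\kappa_\perp\right).$$

Transport and hadronization thus act through the same displacement along $u$. Each dot costs a factor $1/M$, and for slow heavy quarks $a_1\to T/D_s$, where $D_s$ is the spatial diffusion coefficient.

To first order in $1/M$, hadronization is then equivalent to an additional diffusion time $\varepsilon_aD_s/T$. This amounts to $0.85\,(2\pi TD_s)$ fm/$c$ for $D$ mesons and $1.3\,(2\pi TD_s)$ fm/$c$ for $\Lambda_c$ baryons. The mean hadronization time in minimum-bias pp collisions is 1.95 fm/$c$ [4], which explains why the last stage matters so much in a small fireball.

The two stages can be separated with two species. Expanding Eq. (12) as $V_n^a=V_n^Q+\varepsilon_aF_n'(0)+O(1/M^2)$ and eliminating $F_n'(0)$ gives

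$$V_n^Q=\frac{\varepsilon_\Lambda V_n^D-\varepsilon_lV_n^{\Lambda}}{\varepsilon_\Lambda-\varepsilon_l}+O(1/M^2)\simeq2.8\,V_n^D-1.8\,V_n^{\Lambda}. \tag{14}$$

The same relation holds for $B$ and $\Lambda_b$, with a smaller remainder. The remaining results do not use any expansion in $1/M$.

**A bound in the absence of flow.** We make the following assumptions.

1. The medium has no transverse flow at hadronization, $u_T=0$. Its longitudinal flow is arbitrary.
2. The mean of $\cos n(\phi_p-\Psi_n)$ over quarks at fixed $p_T$ and $\gamma$ is non-negative. It can have any size and any origin, such as initial-state correlations or path-length differences.
3. The meson acceptance $A_l(s)$ is a positive superposition of exponentials $e^{-\sigma s}$ with $\sigma\ge0$. For the two diquarks $A_a=A_l-\tilde A_a$, where $\tilde A_a$ is another such superposition, possibly zero. The weights are arbitrary functions of $\gamma$ obeying $w_{(ud)_0}+w_{(ll)_1}\le r\,w_l$.
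4. The string contributions to $N_hV_n^h$ obey Eq. (15) below.

Assumption 3 covers the uncut model, a smooth transition to string fragmentation, smooth baryon thresholds with resampling, and any common cut on $\gamma$. For $w_a\propto n_a$, Table 1 gives $r=0.41$. Assumption 4 is mild, since vacuum fragmentation gives $\Lambda_c/D\lesssim0.1$ [4]. For a positive meson flow it could only fail if string baryons had more than four times the $V_n$ of string mesons.

Under these assumptions

$$\boxed{\;N_{\Lambda_c}V_n^{\Lambda_c}\le r\,N_DV_n^D\;} \tag{15}$$

for every $n\ge1$. The proof has three steps.

First, for $u_T=0$ the shift along $u$ changes neither the azimuth nor the transverse momentum. Hence

$$\mathcal H_n(v+\lambda u)=g(\lambda)\cos n(\phi_p-\Psi_n),\qquad g(\lambda)=H_n\!\left(\frac{v_T}{\sqrt{1+2\gamma\lambda+\lambda^2}}\right),$$

where $v_T=p_T/M$. By Eq. (9), $g$ is a positive superposition of the functions $\Delta^{-n/2}$, with $\Delta=1+xv_T^2+2\gamma\lambda+\lambda^2$ and $0<x<1$. For $u_T=0$ we have $\gamma^2\ge1+v_T^2$, so that $\Delta\le(\gamma+\lambda)^2$. It follows that

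$$\partial_\lambda\Delta^{-\frac n2}=-n(\gamma+\lambda)\Delta^{-\frac n2-1}<0,\qquad \partial_\lambda^2\Delta^{-\frac n2}=n\Delta^{-\frac n2-2}\big[(n+2)(\gamma+\lambda)^2-\Delta\big]>0 .$$

Both $g$ and $-g'$ are therefore non-negative and non-increasing.

Second, in Eq. (5) we have $p+tB=M(1+2\sigma t)(v+\lambda u)$, where $\lambda=t/[MT(1+2\sigma t)]$ increases with $t$. This gives

$$\int d\mu_a\,e^{-\sigma s}\mathcal H_n(P)=I_a(\sigma)\cos n(\phi_p-\Psi_n),\qquad I_a(\sigma)=e^{-\sigma(M^2+m_a^2)}\int_0^\infty dt\,\pi_a(t)\,j(t),$$

with

$$\pi_a(t)=\frac{2\pi t}{TZ_a}\,e^{-m_a^2/2t-t/2T^2},\qquad j(t)=T\,e^{-t(B^2-T^{-2})/2}\left[(u\cdot B)\,g(\lambda)-\frac{g'(\lambda)}{M(1+2\sigma t)}\right].$$

The function $j$ does not depend on $m_a$. It is non-negative and non-increasing, by the first step and because $B^2\ge T^{-2}$.

The density $\pi_a$ is normalized to one. For $m_a>m_l$, the ratio $\pi_a/\pi_l\propto e^{-(m_a^2-m_l^2)/2t}$ increases with $t$. The ordering property of Sec. 2, together with the decreasing prefactor, then gives

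$$0\le I_a(\sigma)\le I_l(\sigma)\qquad\text{for all }\sigma\ge0,\ v_T\text{ and }\gamma. \tag{16}$$

Third, we integrate Eq. (16) over $\sigma$ with the positive measure defining $A_l$. Subtracting $\tilde A_a$ can only lower the baryon side, because $I_a\ge0$. We multiply by $w_a$, sum over the two diquarks and average over the quarks. Since $I_a$ depends only on $v_T$ and $\gamma$, assumption 2 preserves the inequality. Adding the string contributions gives Eq. (15).

In the uncut model the result takes a parameter-free form. Equation (12), with $g$ non-increasing, gives

$$V_n^Q\ge V_n^D\ge V_n^{D_s}\ge V_n^{\Lambda_c}\qquad\text{(no transverse flow).} \tag{17}$$

The physical reason is that a partner from a medium at transverse rest slows the quark down, and a heavier partner slows it down more.

**Violation of the bound in a flowing fireball.** Consider the uncut model. Let the quarks in each cell be isotropic in a local frame $u'$, with an arbitrary spectrum common to all cells. Applying Eq. (3) also to the quark gives

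$$F_n(\xi)=\big\langle\mathcal H_n(\zeta u'+\xi u)\big\rangle,$$

where $\zeta=E'+|\mathbf p'|\cos\theta$ is built from the quark momentum in that frame.

If the quarks move with the fluid, $u'=u$, then $V_n^a=V_n^{\rm fl}$ for all species.

If instead they have acquired no transverse drift, $u'_T=0$, the azimuth of $\zeta u'+\xi u$ is that of the fluid. The argument of $H_n$ is then $\xi u_T/(\zeta^2+2\zeta\xi\,u\cdot u'+\xi^2)^{1/2}$, which increases with $\xi$. When the mean of $\cos n(\phi_u-\Psi_n)$ at fixed $u_T$ and $u\cdot u'$ is positive, we obtain

$$0<V_n^D<V_n^{D_s}<V_n^{\Lambda_c}<V_n^{\rm fl}\qquad\text{(flowing medium, no quark drift).} \tag{18}$$

Since $N_{\Lambda_c}=rN_D$ in this model, Eq. (15) is violated. For quarks at rest in $u'$ and $M\to\infty$, Eq. (10) gives $V_2^a\propto\overline{\xi^2}$. The baryon-to-meson ratio of $V_2$ then tends to $1.26/0.609\simeq2.1$, against a maximum of 1 without flow.

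## 4 Discussion

The transfer of flow to heavy hadrons, found numerically in Refs. [3, 4] for one fireball model and two sets of transport coefficients, obeys an exact law valid for all of them. Its main consequence is that a quark anisotropy in a medium at transverse rest and a flow imparted by the medium give opposite orderings of the hadron species, Eqs. (17) and (18).

Equation (15) turns this difference into a test. It requires only the spectra and flow coefficients of prompt $\Lambda_c$ and $D$ in one event class. The poorly measured low-$p_T$ region is suppressed by the weight $H_2\simeq q_T^2/2m_h^2$. Within LCN and assumptions 2–4, a violation in pp collisions would demonstrate transverse flow at hadronization. No non-negative initial-state anisotropy, however large, could replace it.

The result has definite limits.

- The test is one-sided: a flowing fireball need not violate the bound.
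- The constant $r$ depends on the assumed diquark masses and degeneracies.
- The sharp cuts on the cluster mass of Ref. [5] are covered by the solution of Sec. 2, but we have proved Eq. (15) only for the acceptances of assumption 3.
- String fragmentation enters as an input, and hadronic rescattering is neglected.
- We have made no comparison with data.

A measurement of $V_2$ for $\Lambda_c$ and $D$ in high-multiplicity pp collisions would provide the missing experimental step.
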